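# The exact shape of the resonant peaks of δ-kicked atoms, at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the kicking period of δ-kicked atoms is detuned by $\epsilon$ from a multiple of the half-Talbot time, the mean energy is believed to obey a scaling law in the variable $t\sqrt{k|\epsilon|}$. This law is proven for the quantum dynamics, and the exact scaling function is identified as the one that governs nonlinear Landau damping. In mean square over time, the law holds up to stretched-exponential times for every small detuning, and forever for all detunings outside a set of vanishing density. This yields the exact asymptotic value at which the energy saturates. The heating rate due to Spontaneous Emission is also obtained, uniformly down to arbitrarily small emission rates.

## 1. Introduction.

This paper determines the line shape of the main quantum resonances of δ-kicked atoms, and the times over which that shape persists.

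### 1.1. Background.

One period of the motion of a kicked atom is described by
$$\hat U=e^{-ik\cos\hat X}e^{-i\tau\hat P^2/2}.\tag{1}$$
The mean energy of a cloud of atoms, plotted against $\tau$, has narrow peaks at $\tau=2\pi\ell$. Wimberger, Guarneri and Fishman [1,2] explained them by treating the detuning $\epsilon=\tau-2\pi\ell$ as a Planck constant (see also [3,4]). They replaced the quantum motion by a Standard Map, the main island of that map by a pendulum, and the remaining orbits by first-order perturbation theory. The result was a scaling law in $x=t\sqrt{k|\epsilon|}$. It has been confirmed in experiments and extended to noisy kicks [5–7]; see [8,9] for reviews. The following questions have, to our knowledge, remained open.

(i) The three replacements come without error estimates. The law has not been proven, and the exact limit shape has not been identified. It was left open in [1,2] whether that shape depends on the initial momentum distribution.

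(ii) The time of validity is unknown. The variable $x$ reaches order one after $|\epsilon|^{-1/2}$ kicks, far beyond the reach of a fixed-time classical limit. In [1] tunnelling was expected to spoil the approximation after an exponentially long time. Localization theorems are available for weak kicks [10] and, at all couplings, for a nearest-neighbour version of the model [11]. They do not give the value at which the energy saturates.

(iii) The scaling law with Spontaneous Emission (SE) in [1] assumes that each emission erases all correlations. For rare emissions it also needs the coherent law at arbitrarily long times.

### 1.2. Outline, and statement of results.

We fix $k>0$ and the integer $\ell\ge1$, and set $h=\sqrt{k|\epsilon|}$.

The atoms form an incoherent mixture of plane waves, with a piecewise continuous momentum density $f(p)\le C(1+|p|)^{-4}$. We assume that $f_0(\beta)=\sum_nf(n+\beta)$ is continuous at the resonant quasi-momenta $\beta_j=\frac12+\frac j\ell$, and that $f_*=\ell^{-1}\sum_{j=0}^{\ell-1}f_0(\beta_j)>0$. Gaussians are allowed, and so is the flat density on $[0,1)$, for which $f_*=1$.

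As in [1], $E_{t,\epsilon}$ is half the mean square momentum transferred by $t$ kicks. It differs from the gain in kinetic energy by at most $(2\langle p^2\rangle E_{t,\epsilon})^{1/2}$.

Let $y_x$ be the momentum at time $x$ of the pendulum $\dot\theta=y$, $\dot y=\sin\theta$ started at $(\theta,y)$. Define
$$F(x)=xH(x)=\frac1{2\pi^2}\int_0^{2\pi}\!d\theta\int_{-\infty}^{\infty}\!dy\,(y_x-y)^2 .\tag{2}$$
As $x\to\infty$, $F(x)$ tends to the constant $F_\infty\approx1.96$ given in (18).

Fix $\nu\ge2$, and let $\mathcal D$ be the set of detunings with
$$\operatorname{dist}(n\epsilon,2\pi\mathbb Z)\ge(|\epsilon|/n)^\nu\quad\text{for all }n\ge1.\tag{3}$$
The complement of $\mathcal D$ in $(-\epsilon_0,\epsilon_0)$ has measure $O(\epsilon_0^{2\nu})$ (Appendix D). Put $T_\epsilon=\infty$ for $\epsilon\in\mathcal D$, and $T_\epsilon=\exp(|\epsilon|^{-1/9})$ otherwise. Finally, define $\Delta_\epsilon(t)$ by
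$$E_{t,\epsilon}=\frac{f_*k^2}{4h}\,\big[F(ht)+\Delta_\epsilon(t)\big].\tag{4}$$
We prove the following.

1. **The scaling law** (section 5). For every $X$,
$$\lim_{\epsilon\to0}\ \sup_{ht\le X}|\Delta_\epsilon(t)|=0 .\tag{5}$$
Since $E_{t,0}\sim f_*k^2t/4$ [1], it follows that $E_{t,\epsilon}/E_{t,0}\to H(x)$ when $\epsilon\to0$ and $ht\to x>0$. The limit does not depend on $f$ or $\ell$.

2. **All times** (section 5). The bracket in (4) is at most $2F_\infty+o(1)$, uniformly in $t\le T_\epsilon$, and
$$\lim_{\epsilon\to0}\ \sup_{T\le T_\epsilon}\frac1T\sum_{t=1}^T\Delta_\epsilon(t)^2=0 .\tag{6}$$
The mean square of $\Delta_\epsilon$ also tends to zero uniformly over all windows of $S$ consecutive times in $[1,T_\epsilon]$, as $\epsilon\to0$ and $hS\to\infty$. For $\epsilon\in\mathcal D$ the mean of the energy over any such window, however late or long, is therefore
$$\tfrac14F_\infty f_*\,k^{3/2}|\epsilon|^{-1/2}\,(1+o(1)).\tag{7}$$

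3. **Spontaneous Emission** (section 6). Let $\Gamma$ be the asymptotic heating rate at emission probability $p_{\rm SE}$ per period, in the model specified in section 6. Fix $v_0>0$. As $\epsilon\to0$ in $\mathcal D$, uniformly in $v=h/p_{\rm SE}\in[v_0,\infty)$,
$$\Gamma=\frac{k^2}4\int_0^\infty xe^{-x}H(vx)\,dx\ (1+o(1)).\tag{8}$$

All three results follow from one approximation, eq. (15), which is uniform in time. Section 3 treats the pendulum limit. Section 4 constructs barriers in momentum space at all scales. Section 5 combines them with an inequality for the motion of quasi-energy levels. The longer estimates are proven in the appendices.

Below, $C$ and $c$ are positive constants independent of $\epsilon$ and $t$. The detuning is assumed small, and $o(1)$ refers to $\epsilon\to0$.

## 2. Kicked atoms and phase-space functions.

A plane wave of momentum $p$ is coupled only to the momenta $p+n$, $n\in\mathbb Z$. Label these by $|n\rangle$, with $N|n\rangle=n|n\rangle$ and $e^{i\theta}|n\rangle=|n+1\rangle$. Up to a phase, (1) acts on them as
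$$U_\xi=e^{-ik\cos\theta}D_\xi,\qquad D_\xi=e^{-i(\epsilon N^2/2+\xi N)},\qquad\xi=\tau p+\pi\ell\ \ {\rm mod}\ 2\pi .\tag{9}$$
Translation by $n$ sites turns $U_\xi$ into $U_{\xi+n\epsilon}$, again up to a phase. We call this property *covariance*, and we call $J=\xi+n\epsilon$ the action of site $n$.

Complex conjugation of matrix elements, followed by conjugation with $(-1)^N$, reverses the signs of $\epsilon$ and $\xi$. We may therefore assume $\epsilon>0$.

With $V_t(\xi)=\|NU_\xi^t|0\rangle\|^2$ we have
$$E_{t,\epsilon}=\frac1{4\pi}\int_{-\pi}^{\pi}g_\epsilon(\xi)V_t(\xi)\,d\xi,\qquad g_\epsilon(\xi)=\frac{2\pi}\tau\sum_jf\Big(\frac{\xi-\pi\ell+2\pi j}\tau\Big).\tag{10}$$

We represent observables by their Weyl symbols, as in the rotation-algebra description of the rotor [12]. Let $\mathcal H=L^2(\mathbb T\times\mathbb R,d\theta\,dy/2\pi)$. A function $a=\sum_ma_m(y)e^{im\theta}$ on $|y|\le\pi/h$, continued periodically in $y$, defines the matrices
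$$\langle n'|\hat a_\xi|n\rangle=a_{n'-n}\big(h^{-1}[\xi+\epsilon(n+n')/2]\big).\tag{11}$$
Its norm in $\mathcal H$ is given by
$$\|a\|^2=h^{-1}\int_{-\pi}^\pi\|\hat a_\xi|0\rangle\|^2d\xi .\tag{12}$$
By (11), conjugation with $D_\xi$ multiplies $a_m$ by $e^{imhy}$. Also, $i[\cos\theta,\hat a]$ has symbol $\sin\theta\,\nabla a$, where $\nabla a(y)=a(y+h/2k)-a(y-h/2k)$. Hence $U^{-1}\hat aU$ has symbol $\alpha a$, with
$$\alpha=\mathcal S\,e^{k\sin\theta\,\nabla},\qquad(\mathcal Sa)(\theta,y)=a(\theta+hy,y).\tag{13}$$
This operator is unitary and preserves real functions. We extend it to $\mathcal H$ by the identity on $|y|>\pi/h$.

Let $Y=(h/k)N$, and let $w_t$ be the symbol of $U^{-t}YU^t-Y$. Then $w_1=h\sin(\theta+hy)$, $w_{t+s}=w_t+\alpha^tw_s$, and
$$\|w_t\|^2=\frac h{k^2}\int_{-\pi}^\pi V_t(\xi)\,d\xi .\tag{14}$$

Let $\bar y$ be the time average of $y$ along a pendulum orbit, and put $u=y-\bar y$. Our central estimate is
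$$\lim_{\epsilon\to0}\ \sup_{0\le t\le T_\epsilon}\big\|w_t-(\alpha^t-1)u\big\|=0 .\tag{15}$$
In words, the quantum momentum minus its classical oscillating part is nearly conserved, and the error does not accumulate.

## 3. The pendulum limit.

### 3.1. The scaling function.

The pendulum has energy $\mathcal E=y^2/2+\cos\theta$ and generator $\mathcal L=y\partial_\theta+\sin\theta\,\partial_y$. For $\mathcal E<1$, $\bar y=0$. For $\mathcal E>1$,
$$\bar y=2\pi\,{\rm sgn}(y)\Big/\int_0^{2\pi}(2\mathcal E-2\cos\theta)^{-1/2}d\theta .$$
Expansion in $1/\mathcal E$ shows that $u$ and its derivatives are $O(1/|y|)$ at large $|y|$. Thus $u\in\mathcal H$, and
$$\pi F(x)=\|(e^{x\mathcal L}-1)u\|^2=2\|u\|^2-2\,\mathcal C(x),\qquad\mathcal C(x)=\langle u,e^{x\mathcal L}u\rangle .\tag{16}$$

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa$, and let $\mathbf K'$ be the complementary one. Appendix D gives
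$$F(x)=32\sum_{n\ge1}\int_0^1\frac{d\kappa}{\mathbf K}\left[\kappa\,\frac{1-\cos\frac{(n-1/2)\pi x}{\mathbf K}}{\cosh^2\frac{(n-1/2)\pi\mathbf K'}{\mathbf K}}+\frac{1-\cos\frac{n\pi x}{\kappa\mathbf K}}{\kappa^4\cosh^2\frac{n\pi\mathbf K'}{\mathbf K}}\right].\tag{17}$$
The frequencies in (17) are strictly monotone analytic functions of $\kappa$. By the Riemann–Lebesgue lemma, $\mathcal C(x)\to0$ as $x\to\infty$. So $F(x)$ tends to
$$F_\infty=\frac2\pi\|u\|^2=\frac{64}{\pi^2}\left[\frac29+\int_0^1\Big(\mathbf E-\frac{\pi^2}{4\mathbf K}\Big)\frac{d\kappa}{\kappa^4}\right].\tag{18}$$
In suitable units, $F$ is the time integral of the nonlinear Landau damping rate of a plasma wave. Formulae (17) and (18) are due in that context to O'Neil [13].

### 3.2. Convergence of the quantum evolution.

Let $a$ be smooth and supported in $|y|\le R$, with $1\le R\le1/h$. Expanding both unitary factors in (13) to first order gives
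$$\|\alpha a-a-h\mathcal La\|\le Ch^2R^{5/2}\|a\|_{C^2}.\tag{19}$$
Apply this to $e^{hs\mathcal L}a$ and sum over the steps $s$. Since smooth functions of compact support are dense, we obtain
$$\sup_{|ht|\le X}\|\alpha^ta-e^{ht\mathcal L}a\|\to0\qquad\text{for all }a\in\mathcal H,\ X>0.\tag{20}$$

The correlation $\mathcal C_\epsilon(t)=\langle u,\alpha^tu\rangle$ then satisfies
$$\sup_{t_0}\frac1S\sum_{t_0<t\le t_0+S}\mathcal C_\epsilon(t)^2\to0\qquad\text{as }\epsilon\to0,\ hS\to\infty .\tag{21}$$
Indeed, $\mathcal C_\epsilon^2$ is a positive definite sequence, so its Fejér mean centred at $t_0$ does not exceed the one centred at $0$. For $S_0=\lceil X/h\rceil$, the mean over any window of length $S_0$ is thus at most $2S_0^{-1}\sum_{|t|\le2S_0}\mathcal C_\epsilon(t)^2$. By (20) this tends to $2X^{-1}\int_{-2X}^{2X}\mathcal C^2dx$, which is small for large $X$. A longer window is covered by windows of length $S_0$ of at most twice its total length.

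## 4. Barriers in momentum space.

Let $\chi$ denote projections on sets of sites. We call $J$ an *$(L,T)$-barrier* if
$$\|\chi_{N\ge L}\,U_J^t\,\chi_{N\le-L}\|\le1/T\qquad\text{for }|t|\le T.\tag{22}$$
Taking adjoints gives the same bound in the opposite direction. The property survives an increase of $L$ or a decrease of $T$. By covariance, if $\xi+n\epsilon$ is a barrier, then the interval $(n-L,n+L)$ obstructs the motion generated by $U_\xi$.

We fix
$$b=100\nu,\qquad\rho=\epsilon^{9/20}.$$

### 4.1. Barriers between the classical resonances.

In Appendix A we prove the following.

**(B1)** *There is an integer $r\ge2$, independent of $\epsilon$, with this property. Among the points $2\pi j/q$ with $q\le r$ (in lowest terms), take one nearest to $J$, and let $s$ be its distance from $J$. Put $\sigma=s$ if $q=1$, and $\sigma=\sqrt s$ if $q\ge2$. If*
$$\epsilon^{-1/80}/\sigma\le L\le s/2\epsilon,$$
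*then $J$ is an $(L,\epsilon^{-6b})$-barrier.*

One kick changes $N$ by $k\sin\theta$. Hence, for any set of sites with projection $\chi$,
$$\|N^2U^t|n\rangle\|\le C(1+|n|+|t|)^2,\qquad\|N\chi\psi\|^2\le\|\chi\psi\|\,\|N^2\psi\| .\tag{23}$$
Suppose that site $0$ has a barrier of type (B1) on each side, both contained in $|n|\le\lambda$. For $|t|\le2\epsilon^{-b}$, (23) shows that the sites $|n|\ge\lambda$ contribute less than $1$ to $V_t$. So $V_t\le\lambda^2+1$.

With $q,s,\sigma$ referring to $J=\xi$, we can take:

- $\lambda=C\epsilon^{-1/80}/\sigma$, if $q=1$ and $s\ge\rho/4$, or if $q\ge2$ and $s\ge\epsilon^{3/5}$;
- $\lambda=C\epsilon^{-2/5}$, if $q\ge2$ and $s<\epsilon^{3/5}$;
- $\lambda=3\rho/4\epsilon$, if $|\xi|\le\rho/4$.

In the first case $\epsilon\lambda\ll s$, so $\sigma$ varies by a bounded factor over the interval. In the other two cases the barriers are placed outside the resonant zone, at a distance comparable with its width.

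Integrating $\lambda^2$ over the first two cases gives $O(\epsilon^{-19/40})$. Therefore, for $|t|\le2\epsilon^{-b}$,
$$h\int_{\rho/4\le|\xi|\le\pi}\max_tV_t(\xi)\,d\xi\le C\epsilon^{1/40},\tag{24}$$
$$\|N\chi_{|N|\ge3\rho/4\epsilon}U^t_\xi|0\rangle\|\le1\qquad\text{for }|\xi|\le\rho/4 .\tag{25}$$

### 4.2. Barriers in series.

Several barriers in a row make a much better barrier, provided the regions between them are not in resonance with one another. In Appendix B we prove:

**(B2)** *There is $L_*=L_*(k)$ with this property. Let $L,m$ be positive integers, with $L,T\ge L_*$ and $T^m\le e^L$, and put $L'=(mL)^4$. Suppose that $\xi+n\epsilon$ is an $(L,T)$-barrier for all $|n|\le L'$, and that $\operatorname{dist}(n\epsilon,2\pi\mathbb Z)\ge T^{-1/7}$ for $1\le n\le L'$. Then $\xi$ is an $(L',T^{m/10})$-barrier.*

From this we deduce that, for finite $T$,
$$\text{every }J\text{ is a }(T^{25/b},T^5)\text{-barrier}\quad\text{if }\ \epsilon^{-b}\le T\le2T_\epsilon .\tag{26}$$

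First let $\epsilon\in\mathcal D$. Put $L_0=\lceil1/\epsilon\rceil$ and $L_{j+1}=L_j^5$. Within distance $1/2$ of any $J$ there is a point $J+n\epsilon$ with $s\ge c$. So by (B1) every $J$ is an $(L_0,L_0^b)$-barrier.

Now apply (B2) with $L=L_j$, $T=L_j^b$ and $m=50$. We have $L'\le L_{j+1}$, and the arithmetic hypothesis follows from (3) because $L_j^{-6\nu}\ge L_j^{-b/7}$. By induction, every $J$ is an $(L_j,L_j^b)$-barrier for all $j$. The least $j$ with $L_j^b\ge T^5$ gives (26).

For arbitrary $\epsilon$, take a fixed interval of actions on which $s\ge c$. By (B1) its points are $(L,\epsilon^{-8})$-barriers with $L=\lceil\epsilon^{-1/8}\rceil$. Choose $m=\lfloor L/(8\ln\epsilon^{-1})\rfloor$. Then $\epsilon L'\to0$, so (B2) applies in the middle half of the interval, and its arithmetic hypothesis reduces to $\epsilon\ge\epsilon^{8/7}$.

Every action is within $\pi/\epsilon$ sites of that middle half. Hence every $J$ is a $(4/\epsilon,\exp(\epsilon^{-1/8}/11))$-barrier, which implies (26).

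## 5. The resonant peak.

We prove (15) first for times up to $T_1=\lceil\epsilon^{-3/4}\rceil$, and then for later times.

### 5.1. Times up to $T_1$.

We claim that
$$\sup_{|t|\le T_1}\|w_t-(\alpha^t-1)u\|\to0 .\tag{27}$$

Let $\phi$ be smooth, with $\phi(y)=y$ on $[-1,1]$ and support in $[-2,2]$. Put $R=\rho/h$, which is of order $\epsilon^{-1/20}$, and $\phi_R(y)=R\phi(y/R)$.

The operator $Y-\hat\phi_R$ is a function $\Psi(N)$ with Lipschitz constant $Ch$. It is constant on the sites with $|\xi+n\epsilon|\le\rho$. Moreover,
$$\|(U^{-t}\Psi U^t-\Psi)|0\rangle\|=\|(\Psi(N)-\Psi(0))U^t|0\rangle\|.$$
So (12), (24) and (25) give
$$\|w_t-(\alpha^t-1)\phi_R\|^2\le C\epsilon^{1/40}.$$

Given $\eta>0$, multiply $\bar y$ by a smooth function of $\mathcal E$ that vanishes near $\mathcal E\le1$ and equals $1$ for slightly larger $\mathcal E$. This yields a smooth constant of the pendulum motion $\bar y_\eta$, with bounded first and second derivatives and $\|\bar y-\bar y_\eta\|\le\eta$.

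The function $a=\phi_R(\bar y_\eta)$ has $\mathcal La=0$, support in $|y|\le3R$, and $\|a\|_{C^2}\le C_\eta R$. By (19),
$$\|(\alpha^t-1)a\|\le C_\eta T_1h^2R^{7/2}=O(\epsilon^{3/40}).$$

Finally $|\phi_R(y)-a|\le C|y-\bar y_\eta|$. By dominated convergence, $\phi_R-a\to y-\bar y_\eta$ in $\mathcal H$. The upper limit of the left side of (27) is thus at most $2\eta$, and $\eta$ is arbitrary.

### 5.2. Later times.

It remains to exclude slow changes of the momentum, such as tunnelling would produce. We sort these by frequency. Let
$$\Phi_T(\omega)=\Big(\frac{\sin(T\omega/2)}{T\sin(\omega/2)}\Big)^2=\sum_{|s|<T}\frac1T\Big(1-\frac{|s|}T\Big)e^{is\omega}.$$
A *$T$-filter* is either $\Phi_T-\Phi_{2T}$, or $(e^{it\omega}-1)\Phi_T$ with $|t|\le T$. Every $T$-filter $G=\sum_sG_se^{is\omega}$ has degree at most $2T$, and satisfies
$$G(0)=0,\qquad\sum_s|G_s|\le2,\qquad|G(\omega)|^2\le\frac4T\big(1+|\cot(\omega/2)|\big).\tag{28}$$
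We write $G[N]=\sum_sG_sU^{-s}NU^s$. The symbol of $(h/k)G[N]$ is $w_G=\sum_sG_sw_s$.

The key fact is that averaging over $\xi$ suppresses matrix elements of $N$ between nearly degenerate levels. Let $W(\xi)=W_0e^{-i\xi N}$ be unitary on a space of dimension $d$, with $N$ self-adjoint and $\|N\|\le M$. Let $e^{-i\lambda_a}$ be the eigenvalues, and $N_{ab}$ the matrix of $N$ in an analytic orthonormal eigenbasis. Then, for every interval $\mathcal I$,
$$\int_{\mathcal I}\sum_{a\ne b}|N_{ab}|^2\Big|\cot\frac{\lambda_a-\lambda_b}2\Big|\,d\xi\le2d^2M^2|\mathcal I|+4d^2M .\tag{29}$$
Pairs with equal eigenvalues are omitted; they have $N_{ab}=0$. No assumption on $W_0$ is needed.

Barriers allow us to transfer (29) to the infinite system. Suppose that $M\le T$ and $e^{-M/2}\le T^{-5}$. Suppose also that $\xi\pm4M\epsilon$ and $\xi\pm6M\epsilon$ are $(M/2,T^5)$-barriers for all $\xi\in\mathcal I$. Then every $T$-filter satisfies
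$$\int_{\mathcal I}\sum_{|n|\le M}\|G[N]_\xi|n\rangle\|^2d\xi\le\frac CT\big(|\mathcal I|M^4+M^3\big).\tag{30}$$
Both inequalities are proven in Appendix C. We use (30) in two ranges.

*The range $T_1\le T\le\epsilon^{-b}$.* Take $M=\lfloor\rho/\epsilon\rfloor$ and $\mathcal I=[-2\rho,2\rho]$. The four points have $\rho\le|J|\le8\rho$, so (B1) supplies the barriers. By covariance, each of the $2M+1$ terms in (30) is at least $\int_{-\rho}^\rho\|G[N]_\xi|0\rangle\|^2d\xi$. The remaining values of $\xi$ are covered by (24). Hence
$$\|w_G\|^2\le Ch\,\frac{\rho M^3+M^2}T+C\epsilon^{1/40}\le C\epsilon^{1/40},$$
since $h\rho M^3/T_1=O(\epsilon^{1/20})$.

*The range $\epsilon^{-b}\le T\le2T_\epsilon$.* Take $M=2\lceil T^{25/b}\rceil$ and $\mathcal I=[-\pi,\pi]$. The barriers are given by (26), and
$$\|w_G\|^2\le CM^4/T\le CT^{-1/2}.$$

Now fix $t\le T_\epsilon$. Put $T_j=2^{j-1}T_1$, and let $i$ be the least index with $T_i\ge t$. Write
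$$(e^{it\omega}-1)\Phi_{T_1}=(e^{it\omega}-1)\sum_{j<i}(\Phi_{T_j}-\Phi_{T_{j+1}})+(e^{it\omega}-1)\Phi_{T_i}.$$
Applied to $Y$, the left side gives $\Phi_{T_1}(\alpha)w_t$, where $\alpha$ is substituted for $e^{i\omega}$. The first range contains $O(\ln\epsilon^{-1})$ of the $T_j$, and the bounds in the second range form a geometric series. Therefore
$$\sup_{t\le T_\epsilon}\|\Phi_{T_1}(\alpha)w_t\|\le C\epsilon^{1/80}\ln\epsilon^{-1}.\tag{31}$$

The cocycle identity for $w_t$ gives the complementary part:
$$(1-\Phi_{T_1}(\alpha))w_t=(\alpha^t-1)u_\epsilon,\qquad u_\epsilon=-\sum_{|s|<T_1}\frac1{T_1}\Big(1-\frac{|s|}{T_1}\Big)w_s .$$
By (27), $u_\epsilon=u-\Phi_{T_1}(\alpha)u+o(1)$. Since $hT_1\to\infty$, (21) yields
$$\|\Phi_{T_1}(\alpha)u\|^2\le\langle u,\Phi_{T_1}(\alpha)u\rangle\le T_1^{-1}\sum_{|s|<T_1}|\mathcal C_\epsilon(s)|\to0 .$$
Thus $u_\epsilon\to u$. Together with (31), this proves (15).

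### 5.3. Average kinetic energy.

The weights $g_\epsilon$ in (10) are uniformly bounded, and $g_\epsilon(hy)\to f_*$ for every $y\ne0$. Indeed, because $\epsilon\ll h$, each argument of $f$ in (10) approaches a resonant momentum from the side fixed by the sign of $y$. We show that
$$\sup_{t\le T_\epsilon}\ h^{-1}\int_{-\pi}^\pi|g_\epsilon-f_*|\,\|(\hat w_t)_\xi|0\rangle\|^2d\xi\to0 .\tag{32}$$

By (15), we may replace $w_t$ by $(\alpha^t-1)u'$, at a cost that is small with $\|u-u'\|$. We choose $u'$ to be a trigonometric polynomial in $\theta$, with smooth coefficients supported in $|y|\le R_0$. Then $\hat u'$ is a uniformly bounded operator. It annihilates the sites whose action is farther than $(R_0+1)h$ from $2\pi\mathbb Z$.

Take a fixed $R_1\ge2R_0+2$. The region $|\xi|\le R_1h$ contributes $o(1)$ by bounded convergence. For the other $\xi$ we have $\hat u'|0\rangle=0$, and
$$\|\hat u'U^t|0\rangle\|\le C\|\chi_{|Y|\ge R_1/2}U^t|0\rangle\|\le2CR_1^{-1}\|\hat w_t|0\rangle\| .$$
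This region contributes $O(R_1^{-2})$, because $\|w_t\|$ is bounded by (15). Letting $R_1\to\infty$ and then $u'\to u$ proves (32).

Combining (10), (14), (15) and (32), we find, uniformly in $t\le T_\epsilon$,
$$\frac{4h}{f_*k^2}E_{t,\epsilon}=\frac1\pi\|w_t\|^2+o(1)=F_\infty-\frac2\pi\,\mathcal C_\epsilon(t)+o(1).\tag{33}$$
Hence $\Delta_\epsilon(t)=\frac2\pi[\mathcal C(ht)-\mathcal C_\epsilon(t)]+o(1)$.

Now (5) follows from (20), and the bound $2F_\infty+o(1)$ from $|\mathcal C_\epsilon|\le\|u\|^2$. The statement on windows and (7) follow from (21) and the decay of $\mathcal C$. Finally, (6) follows from (5) for $hT\le X$, and from the statement on windows for $hT>X$ with $X$ large.

## 6. Decoherence by spontaneous emission.

### 6.1. The model.

In this section $p=p_{\rm SE}$ and $q=1-p$. We assume:

(S1) After each kick, independently and with probability $p$, the atom receives an instantaneous recoil $\delta$.

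(S2) The recoils are independent, with a fixed bounded density of compact support and zero mean.

(S3) The initial value of $\xi$ is uniform on the circle, which is the stationary distribution.

Unlike [1], we do not require a recoil to make the quasi-momentum uniform.

In the stochastic gauge of [1], a recoil simply replaces $\xi$ by $\xi+\tau\delta$. Let $E^{\rm SE}_t$ be half the mean square momentum supplied by the kicks, and put $\Gamma=\lim_{t\to\infty}E^{\rm SE}_t/t$. The recoils themselves carry a mean square momentum $pt\langle\delta^2\rangle$, which is smaller than $\Gamma t$ in (8) by a factor $O(h)$.

### 6.2. Growth of energy.

We work with symbols of zero mean on $|y|\le\pi/h$. Define
$$\mathcal Ba(\theta,y)=\mathbb E\,a(\theta,y+\tau\delta/h),\qquad\mathcal T=\alpha(q+p\mathcal B).$$
By stationarity and independence, the momenta supplied by two kicks $n$ periods apart have correlation $\langle w_1,\mathcal T^nw_1\rangle$ in our units. If $1-\mathcal T$ is invertible, summing these correlations gives
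$$\frac{4\pi h}{k^2}\Gamma=\big\langle w_1,\big(2(1-\mathcal T)^{-1}-1\big)w_1\big\rangle .$$

Put
$$\mathcal R=(1-q\alpha)^{-1},\qquad\bar\alpha=p\alpha\mathcal R=\sum_{t\ge1}pq^{t-1}\alpha^t,\qquad\bar w=\mathcal Rw_1=\sum_{t\ge1}pq^{t-1}w_t .$$
Then $1-\mathcal T=\mathcal R^{-1}(1-\bar\alpha\mathcal B)$.

We first show that $\|\bar\alpha\mathcal B\|\le1-c$, uniformly for $p\le1/4$. Let $\Pi$ be the average over $y$. The operator $\mathcal B$ is the identity on the range of $\Pi$. On the orthogonal complement its norm is $\sup_{m\ne0}|\mathbb Ee^{im\tau\delta}|\le1-c$.

If $a_0=a_0(\theta)$ has zero mean, then $\alpha a_0=a_0(\theta+hy)$ is orthogonal to $a_0$. So $\cos\omega$ has mean zero in the spectral measure of $a_0$, and at least a third of that measure lies in $\cos\omega\le1/2$. There $|\bar\alpha|^2\le4p^2/3$. Hence $\|\bar\alpha a_0\|^2\le\frac34\|a_0\|^2$.

For a unit vector $a$ with $z=\|(1-\Pi)a\|$, it follows that
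$$\|\bar\alpha\mathcal Ba\|\le\min\{(1-cz^2)^{1/2},\ \sqrt3/2+z\},$$
which is bounded away from $1$.

Thus $(1-\mathcal T)^{-1}=\mathcal R+\bar\alpha(1-\mathcal B\bar\alpha)^{-1}\mathcal B\mathcal R$, and $(1-\mathcal B\bar\alpha)^{-1}$ is uniformly bounded. Since $\mathcal R$ is normal, $\|\bar\alpha^*w_1\|=p\|\bar w\|$. Also
$$\langle w_1,(2\mathcal R-1)w_1\rangle=\sum_nq^{|n|}\langle w_1,\alpha^nw_1\rangle=p\sum_{t\ge1}pq^{t-1}\|w_t\|^2 .$$
Therefore
$$\frac{4\pi h}{k^2p}\,\Gamma=\sum_{t\ge1}pq^{t-1}\|w_t\|^2+O\big(\|\bar w\|\,\|\mathcal B\bar w\|\big).\tag{34}$$

The last term contains all correlations across emissions, and it tends to zero. To see this, note that $\bar w=(\bar\alpha-1)u+o(1)$ by (15). There are two cases.

- For $v_0\le v\le v_1$, (20) gives $\bar\alpha u=\int_0^\infty e^{-x}e^{vx\mathcal L}u\,dx+o(1)$. These integrals form a compact subset of $\mathcal H$.
- For $v\ge v_1$, we have $\|\bar\alpha u\|^2=\frac p{1+q}\sum_nq^{|n|}\mathcal C_\epsilon(n)$. This is small for large $v_1$, by (21).

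It thus suffices to show that $\mathcal Ba\to0$ for each fixed $a\in\mathcal H$. If $a$ is bounded with compact support, then $|\mathcal Ba|\le Ch$, so $\|\mathcal Ba\|^2\le Ch$. The general case follows by density.

The geometric mean in (34) is a convex combination of arithmetic means over $[1,T]$. By (6) and (33) it equals $\pi\int_0^\infty e^{-x}F(vx)\,dx+o(1)$, uniformly in $v$. This integral is bounded below for $v\ge v_0$, and (8) follows.

## 7. Comparison with the earlier theory.

The scaling function of [1] treats the orbits outside the resonant zone to first order in the force. The limit (2) keeps them exactly. The $|\epsilon|^{-1/2}$ wings found in [1] acquire the exact coefficient (7). For $\epsilon\in\mathcal D$, tunnelling never changes that coefficient.

Equation (8) has the form proposed in [1] for times much longer than the mean time between emissions, now with the exact $H$. For $p_{\rm SE}\ll h$ it becomes
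$$\Gamma\sim\tfrac14F_\infty\,p_{\rm SE}\,k^{3/2}|\epsilon|^{-1/2}.$$
This confirms, with its constant, the picture of Ott, Antonsen and Hanson [14], in which each loss of coherence allows one step of the size of the localization length.

The results have the following limits. They concern fixed $k$ and the main resonances, and we give no rate of convergence. Beyond bounded values of $x$ the law is proven in mean square over time, so rare revivals are not excluded. For $\epsilon\notin\mathcal D$, which includes the high-order resonances, the proven time $\exp(|\epsilon|^{-1/9})$ is shorter than the exponential time suggested in [1].

## Appendix A. Proof of (B1).

We construct an almost conserved operator that equals $0$ to the left of the barrier and $1$ to its right. The construction is a Birkhoff series in $k$. Take an integer $r>960b$.

Consider band matrices $\langle n'|Q|n\rangle=a_{n'-n}((n+n')/2)$, where the $a_m(z)$ are smooth functions on $\mathbb R$. Conjugation $Q\mapsto D_JQD_J^{-1}$ multiplies $a_m$ by $e^{-im(J+\epsilon z)}$. The map $\mathcal M=i[\cos\theta,\cdot\,]$ acts by
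$$(\mathcal Ma)_m=\frac1{2i}(\nabla a_{m-1}-\nabla a_{m+1}),$$
where now $\nabla a(z)=a(z+\frac12)-a(z-\frac12)$. Conservation of $Q$ means $e^{k\mathcal M}Q=D_JQD_J^{-1}$.

Put $Q=\sum_{j=0}^rk^jQ^{(j)}$. Let $Q^{(0)}$ be diagonal, with $a_0^{(0)}(z)=\vartheta(z/L)$. Here $\vartheta$ is smooth, equal to $0$ below $-\frac12$ and to $1$ above $\frac12$. For $j\ge1$ set $a_0^{(j)}=0$ and, for $m\ne0$,
$$a_m^{(j)}=\frac{\varrho_m^{(j)}}{e^{-im(J+\epsilon z)}-1},\qquad\varrho^{(j)}=\sum_{i=1}^j\frac{\mathcal M^ia^{(j-i)}}{i!}.\tag{A.1}$$
These functions vanish unless $|m|\le j$ and $|z|\le(L+j)/2$. Note that $L\to\infty$ as $\epsilon\to0$.

*The divisors.* For $|z|\le L$ we have $\epsilon|z|\le s/2$. Distinct resonances of order at most $r$ are at least $2\pi/r^2$ apart. So the divisor in (A.1) has modulus at least $cs$ if $q\mid m$, and at least $c$ otherwise. Each derivative of its reciprocal costs a further factor $C/L$.

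*The diagonal.* The conservation equation holds at order $j$ provided $\varrho_0^{(j)}(n)=0$ at all integers $n$. Assume that it holds at lower orders, and put $Q'=\sum_{i<j}k^iQ^{(i)}$. As a power series in $k$,
$$U^{-1}Q'U-Q'=k^jD_J^{-1}\hat\varrho^{(j)}D_J+O(k^{j+1}).$$
Let $|n|\le(L+j)/2$. The diagonal entry of $D_J$ at $n$ differs from all the others within distance $j$, because the divisors do not vanish. Rayleigh–Schrödinger theory thus gives a finitely supported vector $\psi=|n\rangle+O(k)$ with $U\psi=\mu\psi+O(k^{j+1})$. By unitarity, $|\mu|^2=1+O(k^{j+1})$. The expectation of $U^{-1}Q'U-Q'$ in $\psi$ is then $O(k^{j+1})$, so $\varrho_0^{(j)}(n)=0$.

*The bounds.* We claim that
$$|\partial_z^la_m^{(j)}|\le C_{lj}\,L^{-l}(L\sigma)^{-j}\times\begin{cases}1&q\mid m,\\ \sigma&q\nmid m.\end{cases}\tag{A.2}$$
This holds for $j=0$. In the induction, each $\mathcal M$ gives a factor $C/L$, and we use $\sigma\le\pi$. There are three cases.

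- If $q=1$, the divisor costs $C/\sigma$, which gives (A.2).
- If $q\ge2$ and $q\nmid m$, the divisor costs a constant, and the factor $L^{-i}=(L\sigma)^{-i}\sigma^i$ supplies the extra $\sigma$.
- If $q\ge2$ and $q\mid m$, the divisor costs $C/\sigma^2$. For $i\ge2$ this is absorbed by $\sigma^i$. The term $i=1$ involves only the harmonics $m\pm1$. These are not multiples of $q$, so they carry the missing factor $\sigma$.

*Conclusion.* The map $e^{k\mathcal M}$ preserves the operator norm. Taylor's formula and (A.2) give
$$\|[U,Q]\|\le C\sum_{j=0}^r\|\mathcal M^{r+1-j}Q^{(j)}\|\le C(L\sigma)^{-r-1}\le\epsilon^{12b}.$$
Since $\chi_{N\ge L}Q=\chi_{N\ge L}$ and $Q\chi_{N\le-L}=0$, the operator in (22) equals $\chi_{N\ge L}[Q,U^t]\chi_{N\le-L}$. Its norm is at most $|t|\epsilon^{12b}$, which proves (B1).

## Appendix B. Proof of (B2).

The argument is a step of multi-scale analysis in the sense of [15,16]. Resonances between boxes are excluded because their levels move at different speeds. A related transversality argument is used in [11].

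### B.1. Cutting out a box.

For an interval $\Lambda$, define $U_\Lambda$ by deleting from $\cos\theta$ the two bonds that leave $\Lambda$. This operator is unitary and commutes with $\chi_\Lambda$. Let $\chi_\partial$ project on the sites within distance $L$ of the deleted bonds. The power series of the kick shows that
$$U_\Lambda-U=\chi_\partial(U_\Lambda-U)\chi_\partial+O(e^{-L}),\tag{B.1}$$
and likewise for the inverses.

Suppose that an interval $I\subset\Lambda$ is separated from those sites by an $(L,T)$-barrier on each side, with $T\le e^L$. Insert (B.1) in
$$U_\Lambda^t-U^t=\sum_{s=0}^{t-1}U_\Lambda^{t-1-s}(U_\Lambda-U)U^s,$$
and in its analogue for negative $t$. This yields
$$\|(U_\Lambda^t-U^t)\chi_I\|+\|\chi_\partial U_\Lambda^t\chi_I\|\le C(1+|t|)/T .\tag{B.2}$$
For $|t|>T$ the bound is trivial.

Let $1<|z|\le2$, and let $z$ be at distance at least $\gamma=T^{-1/6}$ from the spectrum of $U_\Lambda$ restricted to $\Lambda$. On that spectrum, $(e^{i\lambda}-z)^{-1}$ coincides with a periodic function of $C^2$ norm at most $C\gamma^{-3}$. Its Fourier coefficients $f_t$ obey $\sum_t(1+|t|)|f_t|\le C\gamma^{-3}$. By (B.2), the resolvent in the box satisfies
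$$\|\chi_I(U_\Lambda-z)^{-1}\chi_\partial\|\le CT^{-1/2}.$$
If $(U-z)\psi$ vanishes on $\Lambda$, then $(U_\Lambda-z)\chi_\Lambda\psi=\chi_\Lambda(U_\Lambda-U)\psi$. Therefore
$$\|\chi_I\psi\|\le CT^{-1/2}\|\chi_\partial\psi\|+CT^{1/6}e^{-L}\|\psi\| .\tag{B.3}$$

### B.2. Finding non-resonant boxes.

Take cells $I_i=[4Li,4L(i+1))$ and boxes $\Lambda_i=I_{i-1}\cup I_i\cup I_{i+1}$, for $0\le i<13m$. Call $\xi$ *bad* if two disjoint boxes have eigenvalues closer than $2\gamma$.

The eigenphases of a box can be labelled analytically in $\xi$. By (C.1) below, their derivatives are expectation values of $N$ in that box. For two disjoint boxes, a difference of eigenphases is thus monotone, with speed between $1$ and $CmL$.

There are at most $C(mL)^2$ such differences. So the bad set on the circle is covered by $n_1\le C(mL)^3$ intervals, each of length at most $2\pi\gamma<T^{-1/7}$.

By the arithmetic hypothesis, no interval contains two of the points $\xi+n\epsilon$ with $0\le n\le n_1$. One of these points is therefore not bad. We translate all cells by the corresponding $n$. They remain well inside $(-L',L')$ if $L_*$ is large.

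### B.3. Transmission through the row of boxes.

Fix $z$ with $1<|z|\le2$. The boxes that have an eigenvalue closer than $\gamma$ to $z$ intersect pairwise, so their indices lie among three consecutive integers. Hence there are $4m+1$ consecutive boxes without such an eigenvalue. Let $i_0$ be the central index.

Let $\varphi$ be supported in $N\le-L'$, and put $\psi=(U-z)^{-1}\varphi$. For each of these boxes, (B.3) gives
$$\|\chi_{I_i}\psi\|\le T^{-1/3}\max_{|j-i|\le2}\|\chi_{I_j}\psi\|+CT^{1/6}e^{-L}\|\psi\| .$$
Iterating $m$ times and using $e^{-L}\le T^{-m}$, we get $\|\chi_{I_{i_0}}\psi\|\le CT^{-m/3}\|\psi\|$.

Let $P$ project on the sites to the right of the centre of $I_{i_0}$. Then $[U,P]=[U,P]\chi_{I_{i_0}}+O(e^{-L})$, and $(U-z)P\psi=[U,P]\psi$. Consequently
$$\|\chi_{N\ge L'}(U-z)^{-1}\chi_{N\le-L'}\|\le CT^{-m/3}(|z|-1)^{-2}.$$
Cauchy's formula on the circle $|z|=1+1/t$ gives
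$$\|\chi_{N\ge L'}U^t\chi_{N\le-L'}\|\le Ct^2T^{-m/3}\qquad(t\ge1).$$
The same argument with $1-P$ treats the opposite direction, and hence negative $t$. For $|t|\le T^{m/10}$ and $T\ge L_*$, the bound is at most $T^{-m/10}$. This proves (B2).

## Appendix C. Motion of the levels.

### C.1. Proof of inequality (29).

By Rellich's theorem [17], the eigenphases $\lambda_a$ and orthonormal eigenvectors $\psi_a$ can be chosen analytic in $\xi$. Write $\lambda_{ab}=\lambda_a-\lambda_b$. Differentiating $W\psi_a=e^{-i\lambda_a}\psi_a$ gives
$$(1-e^{-i\lambda_{ab}})\langle\psi_b,\psi_a'\rangle=iN_{ba}\qquad(a\ne b),$$
together with the Pechukas–Yukawa equations [18]
$$\lambda_a'=N_{aa},\qquad\lambda_a''=\sum_{b\ne a}|N_{ab}|^2\cot(\lambda_{ab}/2).\tag{C.1}$$
In particular $N_{ab}=0$ when the two eigenvalues coincide.

Let $\mathcal P\ge0$ be a Poisson kernel of mean $1$. Let $\varphi$ be even and $2\pi$-periodic, with $\varphi''=\mathcal P-1$. Then $|\varphi'|\le\pi$. Define
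$$\Xi(\xi)=\sum_{a,c}\varphi(\lambda_{ac}),\qquad\Omega(\lambda)=\sum_c\varphi'(\lambda-\lambda_c).$$
We have $|\Xi'|\le2\pi d^2M$. By (C.1),
$$\Xi''=\sum_{a,c}\varphi''(\lambda_{ac})(\lambda_a'-\lambda_c')^2+\sum_{a\ne b}|N_{ab}|^2\cot\frac{\lambda_{ab}}2\,\big[\Omega(\lambda_a)-\Omega(\lambda_b)\big].$$
The first sum is at least $-4d^2M^2$.

The terms of the second sum are symmetric in $a,b$, so we may assume $\lambda_{ab}\equiv\omega\in(0,\pi]$. Keeping the contribution of $\mathcal P$ only for $c=b$, we get
$$\Omega(\lambda_a)-\Omega(\lambda_b)\ge\int_0^\omega\mathcal P-d\,\omega .$$
Since $\omega\cot(\omega/2)\le2$ and $\sum|N_{ab}|^2\le dM^2$, it follows that
$$\sum_{a\ne b}|N_{ab}|^2\Big|\cot\frac{\lambda_{ab}}2\Big|\int_0^{\omega_{ab}}\mathcal P\ \le\ \Xi''+6d^2M^2,$$
where $\omega_{ab}=\operatorname{dist}(\lambda_{ab},2\pi\mathbb Z)$.

Integrate over $\mathcal I$ and let $\mathcal P$ concentrate at $0$. Then $\int_0^\omega\mathcal P\to\pi$ for each $\omega\in(0,\pi]$, and Fatou's lemma gives (29).

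### C.2. Proof of estimate (30).

Take $I=[-5M,5M]$ and $\Lambda=[-7M,7M]$. Let $|n|\le M$ and $|t|\le2T$.

The inner barriers give $\|(1-\chi_I)U^t|n\rangle\|\le2T^{-5}$. By (23),
$$\|N(1-\chi_I)U^t|n\rangle\|\le CT^{-3/2}.$$
The outer barriers and (B.2) give $\|(U^{\pm t}-U_\Lambda^{\pm t})\chi_I\|\le CT^{-4}$. Since $|N|\le7M\le7T$ on $\Lambda$, these bounds combine to
$$\|(U^{-t}NU^t-U_\Lambda^{-t}NU_\Lambda^t)|n\rangle\|\le C/T .$$

So in (30) we may replace $U$ by $U_\Lambda$, with an error $C|\mathcal I|M/T^2$. The sum over $n$ is then bounded by the squared Hilbert–Schmidt norm on $\Lambda$, which is $\sum_{a\ne b}|G(\lambda_{ab})|^2|N_{ab}|^2$. Now (28) and (29), with $d=14M+1$ and $\|N\|\le7M$, give (30).

## Appendix D. Some formulae used in the text.

*Pendulum orbits.* The invariant measure is $d\theta\,dy=d\mathcal E\,dx$. We use the Fourier series of the Jacobi functions [19, §16.23].

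Librations have $\mathcal E=2\kappa^2-1$ and period $4\mathbf K$, with
$$y=2\kappa\,{\rm cn}\,x=\frac{2\pi}{\mathbf K}\sum_{n\ge1}\frac{\cos((n-\frac12)\pi x/\mathbf K)}{\cosh((n-\frac12)\pi\mathbf K'/\mathbf K)} .$$
Rotations have $\mathcal E=2\kappa^{-2}-1$ and period $2\kappa\mathbf K$, with
$$\pm y=\frac2\kappa\,{\rm dn}\frac x\kappa=\frac\pi{\kappa\mathbf K}+\frac{2\pi}{\kappa\mathbf K}\sum_{n\ge1}\frac{\cos(n\pi x/\kappa\mathbf K)}{\cosh(n\pi\mathbf K'/\mathbf K)} .$$
Parseval's identity on each orbit gives (17).

The integral of $u^2$ over the librations is $\frac{16}3\int_0^{2\pi}\sin^3(\theta/2)\,d\theta=\frac{128}9$. Over one period of a rotation, $\int u^2dx=(8\mathbf E-2\pi^2/\mathbf K)/\kappa$. Multiplying by $|d\mathcal E|=4\kappa^{-3}d\kappa$ and counting both directions gives (18).

*The set $\mathcal D$.* Let $\epsilon_0/2<|\epsilon|\le\epsilon_0$. Condition (3) holds automatically for $n\le\pi/\epsilon_0$. Each larger $n$ excludes $O(n\epsilon_0)$ intervals of length at most $2\epsilon_0^\nu n^{-\nu-1}$. The total length is $O(\epsilon_0^{2\nu})$. Summing over dyadic ranges gives the bound stated after (3).

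## References

[1] S. Wimberger, I. Guarneri and S. Fishman, *Quantum resonances and decoherence for δ-kicked atoms*, Nonlinearity **16** (2003) 1381; arXiv:nlin/0212033.

[2] S. Wimberger, I. Guarneri and S. Fishman, *A classical scaling theory of quantum resonances*, Phys. Rev. Lett. **92** (2004) 084102.

[3] S. Fishman, I. Guarneri and L. Rebuzzini, Phys. Rev. Lett. **89** (2002) 084101; J. Stat. Phys. **110** (2003) 911.

[4] V. V. Sokolov *et al.*, Phys. Rev. Lett. **84** (2000) 3566.

[5] S. Wimberger, M. Sadgrove, S. Parkins and R. Leonhardt, Phys. Rev. A **71** (2005) 053404.

[6] S. Wayper, M. Sadgrove, W. Simpson and M. D. Hoogerland, arXiv:quant-ph/0504219.

[7] M. Sadgrove, S. Wimberger, S. Parkins and R. Leonhardt, *Scaling law and stability for a noisy quantum system*, arXiv:0808.3824.

[8] M. Sadgrove and S. Wimberger, Adv. At. Mol. Opt. Phys. **60** (2011) 315.

[9] G. Benenti, G. Casati, J. Gong and Z. Zou, *The quantum kicked rotor: a paradigm of quantum chaos*, arXiv:2604.12316.

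[10] J. Bourgain, Ann. of Math. **156** (2002) 249.

[11] Y. Shi and L. Wen, *All coupling Anderson localization in the quantum kicked rotor model*, arXiv:2611.18320.

[12] J. Bellissard and M. Vittot, Ann. Inst. H. Poincaré Phys. Théor. **52** (1990) 175.

[13] T. O'Neil, Phys. Fluids **8** (1965) 2255.

[14] E. Ott, T. M. Antonsen and J. D. Hanson, Phys. Rev. Lett. **53** (1984) 2187.

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88** (1983) 151.

[16] H. von Dreifus and A. Klein, Commun. Math. Phys. **124** (1989) 285.

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), ch. II.

[18] P. Pechukas, Phys. Rev. Lett. **51** (1983) 943; T. Yukawa, Phys. Rev. Lett. **54** (1985) 1883; F. Haake, *Quantum Signatures of Chaos* (Springer, 2001).

[19] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972).
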